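\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Wt}{\mathcal W^{\mathrm{top}}}
\newcommand{\Wgp}{\mathcal W^{\mathrm{geom}}_{\mathrm{pre}}}
\newcommand{\Wgsu}{\mathcal W^{\mathrm{geom}}_{\mathrm{su}}}
\newcommand{\A}{\mathcal A}\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathbb D}\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}\newcommand{\XX}{\mathbb X}
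\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bGamma}{{\boldsymbol\Gamma}}
\newcommand{\eps}{\varepsilon}\newcommand{\pd}{\partial}

\title{Arcs generate Fukaya categories of surfaces with DG coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mamaev associates two Fukaya categories to a surface with a weighted system of dg-categories: a topological one, built from arcs, and a geometric one, whose objects are immersed curves with bounding cochains. He embeds the first into the second. We prove that this embedding is an equivalence for every weighted surface and every commutative ground ring.

More precisely, a brane that crosses an exact spine of the surface $n$ times is a twisted complex of $n$ dual arcs, and conversely. On the way we prove that branes are invariant under Legendrian isotopy.
\end{abstract}

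\maketitle

\section*{Introduction}

Let $\mathrm k$ be a commutative ring and $(\cS=(S,Q,\eta,\lambda);\C)$ a weighted Liouville surface over $\mathrm k$ in the sense of Mamaev~\cite{M}. Thus $S$ is a compact oriented surface without closed components, $Q\subset S$ is a finite set whose boundary points $\Lambda=Q\cap\pd S$ are \emph{stops}, $\eta$ is a line field, and $\lambda$ is a Liouville form. The coefficients $\C$ form a local system of dg-categories on $S\setminus Q$, with a \emph{weight} at each interior point of $Q$, i.e.\ a morphism from the identity functor to the monodromy.

Two triangulated $A_\infty$-categories are attached to these data in \cite{M}. The topological Fukaya category $\Wt$ consists of twisted complexes of arcs. The geometric Fukaya category $\Wgsu$ is the strictly unital version of an $A_\infty$-pre-category $\Wgp$ whose objects are \emph{branes}: exact immersed curves, closed or not, carrying a potential, a grading, a local system, and a bounding cochain. By \cite[Theorem 5]{M} the first category embeds into the second.

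\medskip
\begin{center}\emph{Our aim is to show that the two categories coincide.}\end{center}

\subsection*{Generation by arcs}
A \emph{full arc brane system} $\bGamma$ consists of disjoint graded arcs cutting $S$ into discs with at most one point of $Q$ each, labelled by generators of the fibres of $\C$. It spans an $A_\infty$-category $\V_\bGamma$, and $\Wt=\Tw\V_\bGamma$.

\begin{theorem}\label{t:equivalence}
For every weighted Liouville surface $(\cS;\C)$, every full arc brane system generates $\Wgsu(\cS;\C)$. Hence the embedding of $\Wt(\cS;\C)$ into $\Wgsu(\cS;\C)$ is a homotopy equivalence of strictly unital $A_\infty$-categories.
\end{theorem}

Generation uses shifts, cones, and homotopy equivalences, but no direct summands. The weights are arbitrary and no completion is taken in them. Theorem~\ref{t:equivalence} confirms the expectation stated after \cite[Theorem 5]{M}. It implies that the mirror symmetry statements of \cite[Theorem 2]{M} hold for the category of all branes. It also implies that $\Wgsu(\cS;\C)\simeq\Wgsu(\cS;\Tw\C)$, since one and the same $\V_\bGamma$ serves for both.

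Generation by cocores in Weinstein manifolds and sectors is due to Chantraine--Dimitroglou Rizell--Ghiggini--Golovko~\cite{CDGG} and Ganatra--Pardon--Shende~\cite{GPS}. The closest result to ours is by Jeong--Karabas--Lee~\cite{JKL}, who extend the argument of \cite{CDGG} to immersed Lagrangians with bounding cochains of positive action in Weinstein manifolds. These theorems hold in all dimensions, but for constant scalar coefficients and without weighted points. For surfaces this is the setting of the topological Fukaya category of Haiden--Katzarkov--Kontsevich~\cite{HKK}.

\subsection*{Resolutions along a spine}
A \emph{spine} is a finite graph $G\subset S$ such that the inclusion is a homotopy equivalence, all points of $Q$ are vertices, and $G\cap\pd S=\Lambda$. Edges are smooth and leave each vertex in distinct directions. Each stop lies on a single edge, its \emph{leg}, which is transverse to $\pd S$. The spine is \emph{exact} if $\lambda|_G=dg$ for a continuous function $g$ on $G$ that is smooth on edges. Every spine is isotopic to an exact one (Lemma~\ref{l:exact spine}).

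Let $\LL$ be a brane with curve $\gamma$ and potential $P$. Suppose it is \emph{transverse} to $G$, i.e.\ $\gamma$ misses the vertices, crosses the edges transversely, and has no double point on $G$. The \emph{height} of a crossing $x=\gamma(t)\in G$ is $h(x)=P(t)+g(x)$. The \emph{dual arc brane} $\DD_x$ is an arc that meets $G$ only at $x$ and agrees with $\LL$ near $x$, together with the grading and local system determined by this agreement.

\begin{theorem}\label{t:resolution}
Let $G$ be an exact spine.
\begin{enumerate}
\item Let $\LL$ be a brane transverse to $G$, with crossings $x_1,\dots,x_n$ numbered so that $h(x_1)\ge\dots\ge h(x_n)$. Then $\LL$ is an iterated extension of $\DD_{x_1},\dots,\DD_{x_n}$.
\item Conversely, an iterated extension of $n$ arc branes, each crossing $G$ once, is homotopy equivalent to a brane that crosses $G$ exactly $n$ times.
\end{enumerate}
\end{theorem}

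An \emph{iterated extension} of $\XX_1,\dots,\XX_n$ is a brane homotopy equivalent to a twisted complex $(\XX_1\oplus\dots\oplus\XX_n,\beta)$ in which $\beta$ has components from $\XX_i$ to $\XX_j$ only for $i<j$. So the length in (1) is optimal: for any object, the least number of crossings with $G$ among its representatives equals the least length of a resolution by dual arcs. In particular, a brane disjoint from $G$ is zero. Exactness of $G$ cannot be omitted (Example~\ref{ex:spine}).

Decompositions with one cocore for each intersection with the skeleton appear in \cite{CDGG}, and the values of the potential at these points are used by Hanlon--Hicks--Lazarev~\cite{HHL}. Unlike \cite{CDGG}, we perform no surgery. We read the decomposition off a filtration of the module represented by $\LL$, as Biran--Cornea~\cite{BC} do for cobordisms. To obtain the filtration we move all test objects close to $G$ and measure polygons with a non-negative $2$-form that vanishes there.

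\subsection*{Legendrian invariance}
A \emph{Legendrian isotopy} is a smooth path of exact immersed curves with potentials $(\gamma_s,P_s)$ such that the lifts to $(S\setminus Q)\times\RR$ are embedded and no boundary chord between two ends ever has action zero, see \S\ref{s:branes}. For closed curves this is the usual notion.

\begin{theorem}\label{t:Legendrian}
Let $L_s=(I,\gamma_s,P_s)$, $s\in[0,1]$, be a Legendrian isotopy between Lagrangians. Then every brane $\LL_0$ on $L_0$ is homotopy equivalent in $\Wgp(\cS;\C)$ to a brane $\LL_1$ on $L_1$. The grading of $\LL_1$ and, up to isomorphism, the objects of its local system are obtained from those of $\LL_0$ by transport along the paths $s\mapsto\gamma_s(t)$.
\end{theorem}

In \cite[Theorem 3(2)]{M} this is proved for isotopies that preserve the diagram of the curve, and the general case is stated as an expectation. Theorem~\ref{t:Legendrian} allows tangencies, multiple points, and collisions of ends. The condition on chords cannot be omitted (Example~\ref{ex:chord}).

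The prototype is the invariance of the dg-algebra of a Legendrian link, due to Chekanov~\cite{Ch}. Instead of examining Reidemeister moves, we transport the bounding cochain by successive approximation. This method comes from Fukaya--Oh--Ohta--Ono~\cite{FOOO}, and our version follows Haiden~\cite[\S2.2]{H}, who developed it for Fukaya categories of surfaces over a field. The additional work here is to construct approximate units, as curves without bounding cochains have no units in the framework of \cite{M}.

\subsection*{Structure of the paper}
In \S\ref{s:recollections} we state the results of \cite{M} that we use. In \S\ref{s:Legendrian} we prove Theorem~\ref{t:Legendrian}. In \S\ref{s:spines} we use it to prove Theorems~\ref{t:resolution} and~\ref{t:equivalence}, and give the two examples.

\subsection*{Conventions}
Signs and notation follow \cite{M}. Paths and morphisms are composed from right to left. In the $A_\infty$-relations, the term in which the inner operation stands to the left of $a^i,\dots,a^1$ has sign $(-1)^{|a^1|+\dots+|a^i|-i}$.

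\section{Branes and models}\label{s:recollections}
In \S\ref{s:branes} and \S\ref{s:models} we collect definitions and results from \cite{M}. In \S\ref{s:consequences} we draw three simple consequences.

\subsection{Branes and polygons}\label{s:branes}
A \emph{Liouville structure} on $(S,Q)$ is a $1$-form $\lambda$ with $d\lambda>0$ that vanishes at $Q$, is positive along $\pd S\setminus\Lambda$, and has integral $1$ over each boundary circle.

Consider triples $L=(I,\gamma,P)$, where $I$ is a compact oriented $1$-manifold, $\gamma\colon I\to S\setminus Q$ is an immersion transverse to $\pd S$ with $\gamma^{-1}(\pd S)=\pd I$, and $dP=-\gamma^*\lambda$. A \emph{generator} from $L_0$ to $L_1$ consists of points $z_+\in I_0$, $z_-\in I_1$ and a path $z$ from $\gamma_0(z_+)$ to $\gamma_1(z_-)$. The path is either constant or a \emph{chord}, i.e.\ a non-constant path following the orientation of $\pd S\setminus\Lambda$. For \emph{self-generators} ($L_0=L_1$) we exclude constant paths with $z_+=z_-$. The \emph{action} is
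\[
A(z)=P_0(z_+)-\int_z\lambda-P_1(z_-).
\]
We call $L$ a \emph{Legendrian} if all its self-generators have non-zero action, and a smooth path of Legendrians a Legendrian isotopy. A \emph{Lagrangian} is a Legendrian whose curve is \emph{generic}, i.e.\ has only interior transverse double points. Lagrangians are \emph{transverse} if the union of their curves is generic. In that case only finitely many generators have action above a given bound.

A \emph{pre-brane} is a graded Lagrangian with a local system $\M$ of objects over $\gamma^*\C$. We denote it by the same letter as its Lagrangian. To a generator $z$ belongs the summand $\C_{\gamma_1(z_-)}(\C(z)\M_0(z_+),\M_1(z_-))[-|z|]$. The module $\W(L_0,L_1)$ is the sum of these over all generators, and the \emph{obstruction algebra} $\A_L$ is the sum over the self-generators of positive action.

Apart from the differential of $\C$, the operations $\mu^n$, $n\ge0$, are sums over polygons \cite[Definition 3.21, \S4.1.3]{M}. A polygon with inputs $z^1,\dots,z^n$ and output $z^0$ determines a path $\gamma(a^n)z^n\cdots\gamma(a^1)z^1\gamma(a^0)$ with the same ends as $z^0$, where the \emph{sides} $a^i$ are paths in the domains of the curves. There are three types.
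\begin{itemize}
\item[(i)] $z^0$ is constant, and the path is the oriented boundary of an immersed disc with convex corners.
\item[(ii)] $z^0$ is a chord that is a proper initial part of $z^1$ or a proper final part of $z^n$, and the rest of the path bounds such a disc.
\item[(iii)] $n=2$ and $z^0=z^2z^1$ is a concatenation of chords.
\end{itemize}
The polygon contributes the composition of the inputs, the transition maps $\M(a^i)$, and the weight that $\C$ assigns to the disc. This weight is invertible if the disc misses $Q$. The sign depends only on degrees and on the orientations of the curves along the polygon. If the coefficients of the inputs have degree zero, it is $\prod_{i=0}^n\eps_i^{|z^i|}$ for certain $\eps_i=\pm1$, and in type (i) we have $\eps_0=1$ exactly when $a^n$ follows the orientation of its curve. By the Stokes theorem
\begin{equation}\label{eq:action}
A(z^0)-A(z^1)-\dots-A(z^n)=\text{area of the polygon}\ge0 .
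\end{equation}

For transverse pre-branes $L_0,\dots,L_m$ these operations make
\begin{equation}\label{eq:curved}
\bigoplus_i\A_{L_i}\oplus\bigoplus_{i<j}\W(L_i,L_j)
\end{equation}
a curved $A_\infty$-algebra. Indeed, after adding suitable constants to the potentials, any finitely many summands lie in the obstruction algebra of the union \cite[Proposition 4.10, Lemmas 6.1 and 6.5]{M}. A \emph{brane} is a pair $\LL=(L,\delta)$ with $\delta\in\A_L^1$ and $\sum_{n\ge0}\mu^n(\delta,\dots,\delta)=0$. The operations $\bmu^n$ of $\W=\Wgp(\cS;\C)$ are obtained by inserting the bounding cochains $\delta$ into $\mu$ in all possible ways. An \emph{arc brane} is a brane on an embedded segment with $\delta=0$. We always choose arcs so that no chord between their ends has action zero, which is a generic condition.

\subsection{Homotopy equivalences and models}\label{s:models}
We use the following facts.
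\begin{itemize}
\item[(W1)] \cite[Theorem 3, Proposition 3.17, Lemma 5.4]{M} Suppose that the curves of two Lagrangians are isotopic through generic curves and that corresponding self-generators have actions of the same sign. Then every brane on one is homotopy equivalent to a brane on the other. In particular, branes may be perturbed into general position. Between transverse homotopy equivalent branes there is a morphism that is a homotopy equivalence.
\item[(W2)] \cite[Lemma 5.6]{M} A closed $f\in\W^0(\LL_0,\LL_1)$ is a homotopy equivalence if and only if, for every $\TT$ with $\TT,\LL_0,\LL_1$ transverse, composition with $f$ gives homotopy equivalences of complexes $\W(\TT,\LL_0)\to\W(\TT,\LL_1)$ and $\W(\LL_1,\TT)\to\W(\LL_0,\TT)$.
\item[(W3)] \cite[Theorem 4, Lemmas 5.7 and 6.21]{M} Take a collection of branes on countably many transverse Lagrangians, and choose for each Lagrangian separately a suitable sequence of arbitrarily small perturbations. Computing on the perturbed copies gives a strictly unital $A_\infty$-category, which we call a \emph{model}. It agrees with $\W$ on transverse sequences. Two of its objects are isomorphic in $H^0$ if and only if they are homotopy equivalent in $\W$. Enlarging the collection gives a full embedding. A model containing a representative of every brane is triangulated, and is by definition $\Wgsu$.
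\item[(W4)] \cite[Theorem 5(1), Lemma 6.29]{M} For a system $\bGamma$ of arc branes on disjoint arcs, $\V_\bGamma$ is a model. If $\bGamma$ is full, then every arc brane is homotopy equivalent to an object of the subcategory of $\Wgsu$ generated by $\bGamma$.
\item[(W5)] \cite[Lemma 6.24]{M} There is a strict functor $\mathcal T\colon\Tw\W\to\W$ that is the identity on $\W$ and is bijective on morphism spaces. It sends a twisted complex to a brane on the union of the curves of its terms.
\end{itemize}

\subsection{First consequences}\label{s:consequences}
The statement that $\XX$ is an iterated extension of $\XX_1,\dots,\XX_n$ can be read in $H^0\Tw$ of any model containing branes homotopy equivalent to these.

\begin{lemma}\label{l:extension}
Its validity depends neither on the model nor on the representatives. It persists when zero objects are deleted from the list $\XX_1,\dots,\XX_n$.
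\end{lemma}
\begin{proof}
The statement says that there are exact triangles $Y_{i+1}\to Y_i\to\XX_i\to Y_{i+1}[1]$ with $Y_1\cong\XX$ and $Y_{n+1}=0$. So within one model it depends only on isomorphism classes, and zero terms can be dropped. It is unaffected by a full embedding of models. Given two models, choose by (W1) representatives in general position with respect to each other and to each of the two countable sets of curves. Add them to both models, with the same perturbations. The enlarged models have a common full subcategory in which the statement can be tested.
\end{proof}

\begin{lemma}\label{l:arcs}
\textup{(1)} Two arc branes are homotopy equivalent if an isotopy of arcs in $S\setminus Q$ carries the arc, the grading, and, up to isomorphism, the local system of one to those of the other.

\textup{(2)} An arc brane is zero if its arc cuts off a disc without points of $Q$.
\end{lemma}
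\begin{proof}
Isomorphic local systems give homotopy equivalent arc branes \cite[Lemma 6.19]{M}. Two nearby arcs are both disjoint from and parallel to a third. So in (1) we may assume that the arcs are opposite sides of an embedded quadrilateral missing $Q$, and compute in $\V_\bGamma$. The other two sides are chords of degree zero. With closed invertible coefficients they give closed morphisms, and the quadrilateral shows that both compositions are invertible, cf.\ \cite[Lemma 6.28]{M}. In (2), take the chord on the boundary of the disc with coefficient inverse to the weight of the disc. Its differential in $\V_\bGamma$ is the unit, up to sign.
\end{proof}

Each component of the complement of a spine is a collar on a component of $\pd S\setminus\Lambda$. So the arc of $\DD_x$ exists and is unique up to isotopy, and $\DD_x$ is well defined up to homotopy equivalence.

\begin{lemma}\label{l:gauge}
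Let $\lambda'$ be a $1$-form on $S$ with $d\lambda'>0$ and integral $1$ over each boundary circle.
\begin{enumerate}
\item For any finite $Q'\subset S$, some $\lambda'+du$ is a Liouville structure on $(S,Q')$.
\item There is a diffeomorphism $\Psi$, isotopic to the identity relative to $Q$, with $\Psi^*\lambda'-\lambda$ exact.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a Liouville structure $\lambda''$ on $(S,Q')$ \cite[Proposition 3.2]{M}. As $\lambda''-\lambda'$ is exact on $\pd S$, some $du$ agrees with it on $T\pd S$ and at the points of $Q'$ \cite[Lemma 3.8]{M}. This gives (1). Part (2) follows, since two Liouville structures on $(S,Q)$ are related by an exact symplectomorphism isotopic to the identity relative to $Q$ \cite[Corollary 3.6]{M}.
\end{proof}

\section{Legendrian invariance}\label{s:Legendrian}
Fix a Legendrian $L_*=(I,\gamma_*,P_*)$, not necessarily generic. In \S\ref{s:neighbourhood} we choose a neighbourhood of $L_*$, and in \S\ref{s:units} we construct approximate units between the Lagrangians in it. In \S\ref{s:transport} we transport bounding cochains along them and prove Theorem~\ref{t:Legendrian}.

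\subsection{A neighbourhood of a Legendrian}\label{s:neighbourhood}
As in \cite[\S3.2.5]{M}, extend $\gamma_*$ to a local diffeomorphism $\Phi\colon V=I\times(-\rho,\rho)\to S\setminus Q$ with $\Phi^{-1}(\pd S)=\pd V$, and extend $P_*$ to a function $\tilde P$ on $V$, so that $\Phi^*\lambda+s\,dt+d\tilde P=0$. A function $F$ on $I$ with small derivative gives the \emph{graph}
\[
L_F=\big(I,\ t\mapsto\Phi(t,F'(t)),\ t\mapsto F(t)+\tilde P(t,F'(t))\big).
\]
Let $\U=\{L_F:\|F\|_{C^1}<\eps\}$, with $\eps$ to be chosen. Every Legendrian that is $C^\infty$-close to $L_*$ is a reparametrisation of an element of $\U$; the proof of \cite[Lemma 3.16]{M} does not use genericity.

A generator between transverse graphs $L_0=L_{F_0}$ and $L_1=L_{F_1}$ is \emph{short} if $z_+=z_-$ and $z$ is the image of the vertical segment of $V$ joining the two graphs over this point. Put $g_{01}=F_0-F_1$. Short generators correspond to the local minima of $g_{01}$, including those on $\pd I$, and to its interior local maxima. The action of a short generator is the value of $g_{01}$, so $|A|<2\eps$.

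\subsubsection{The filtration}
Let $\Sigma$ be the set of actions of the self-generators of $L_*$. It is closed, bounded above, and does not contain $0$. It also has measure zero. Indeed, chords and transverse crossings are countable, and near a tangency one branch is a local graph $L_H$ over the other, so that the actions are critical values of $\pm H$. Hence we can choose $a>0$ such that $\Sigma$ misses $[-3a,3a]\cup a\ZZ$. Choose $0<\theta<a$ such that the distance from $\Sigma$ to $a\ZZ_{\ge0}$ exceeds $2\theta$.

Take $\eps<\theta/14$ so small that, for graphs in $\U$, all self-generators and all generators that are not short have action within $\theta$ of $\Sigma$. This is possible because $I$ is compact and $\Phi$ is locally injective. These generators then have $|A|>2a$. In particular, a generic element of $\U$ is a Lagrangian.

For $k\ge2$ let $\F^k$ denote the sum of the summands of action greater than $ka$. Then $\A_L=\F^2\A_L$, and $\F^k=0$ for large $k$. A generator of $\F^k$ has action greater than $ka+\theta$, so \eqref{eq:action} gives the following rule.
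\begin{itemize}
\item[(R)] Suppose that an operation has one input in $\F^k$, at most two short inputs, and $l\ge0$ further inputs in $\F^2$. Then its output lies in $\F^k$, and in $\F^{k+1}$ if $l\ge1$.
\end{itemize}

\subsubsection{Gradings and local systems}
Let one Lagrangian in $\U$ be given the structure of a pre-brane. Transport along vertical segments, as in \cite[\S4.2.2]{M}, grades all graphs and defines objects $\M(v)\in\C_{\Phi(v)}$ for $v\in V$. For a path $c$ in $V$ we get a closed degree zero isomorphism $\M(c)\colon\C(\Phi c)\M(c(0))\to\M(c(1))$. It is the transported transition map along the projection of $c$, composed with the weight of the vertical homotopy.

Since $V$ is aspherical and $\Phi(V)$ misses $Q$, all homotopies in $V$ between two given paths have the same weight. Therefore the maps $\M(c)$ respect concatenation, and
\begin{equation}\label{eq:flat}
\M(c')\cdot\C(\Phi\sigma)=\M(c)\quad\text{for every homotopy }\sigma\colon c\Rightarrow c'\text{ in }V.
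\end{equation}
We make every Lagrangian in $\U$ a pre-brane by restricting these data. Short generators then have degree $0$ at minima and degree $1$ at maxima. Define
\[
e_{01}=e_{L_0L_1}=\sum_{q}\M(q)\in\W^0(L_0,L_1),
\]
where $q$ runs over the short generators of degree zero.

\subsection{Approximate units}\label{s:units}
Different sheets of $V$ may overlap in $S$ in a complicated way. The next lemma shows that small polygons are not affected by this.

\begin{lemma}\label{l:lift}
If $\eps$ is small enough, then every polygon between transverse graphs in $\U$ that has one or two inputs, all short, and a short output lifts to $V$, with its sides on the graphs.
\end{lemma}
\begin{proof}
There is nothing to prove in type (iii). Fix a metric on $S$ and pull it back to $V$. For small $r>0$ the following holds for all $v,v'$ within distance $r$ of $I\times\{0\}$.
\begin{itemize}
\item[(a)] $\Phi$ is injective on the ball of radius $3r$ about $v$, and paths of length at most $3r$ from $\Phi(v)$ lift to paths from $v$.
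\item[(b)] If $c$ is a path of length at most $2r$ from $\Phi(v)$ to $\Phi(v')$ and $|\tilde P(v)-\tilde P(v')-\int_c\lambda|\le2a$, then the lift of $c$ from $v$ ends at $v'$.
\end{itemize}
Indeed, a sequence of counterexamples to (b) with $r\to0$ would subconverge to a self-generator of $L_*$ with $|A|\le2a$.

Let $u\colon\Pi\to S$ be the immersed disc, with the induced metric, and let $B\subset\pd\Pi$ be the union of the sides on the graphs. In type (ii) the part of an input chord that lies on $\pd\Pi$ is again short. So the sides in $B$ are joined by at most three short generators, $u|_B$ has an evident lift $\tilde u$ to $V$, and the area of $\Pi$ is less than $6\eps$.

Take $\eps$ so small that the graphs lie within $r$ of $I\times\{0\}$, short chords have length less than $r/2$, and every ball of radius $r/2$ in $S$ has area greater than $6\eps$. Then each $w\in\Pi$ lies within $r/2$ of $\pd\Pi$, so it is joined to some $p\in B$ by a path in $\Pi$ of length less than $r$. Define $\tilde u(w)$ by lifting this path from $\tilde u(p)$.

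Suppose that $p'\ne p$ is another choice. Join $p$ to $p'$ by an embedded path $c$ in $\Pi$ of length less than $2r$. The Stokes theorem for a disc that $c$ cuts off from $\Pi$ gives
\[
\Big|\tilde P(\tilde u(p))-\tilde P(\tilde u(p'))-\int_{uc}\lambda\Big|\le 6\eps+6\eps+2\eps<2a .
\]
The three terms bound the area, the actions of the corners, and the differences between $\tilde P$ and the potentials at $p,p'$. By (b) the points $\tilde u(p)$ and $\tilde u(p')$ are at most $2r$ apart. Thus all candidates for $\tilde u(w)$ lie within $3r$ of $\tilde u(p)$, and they agree by (a). The same $p$ serves for all points near $w$, so $\tilde u$ is continuous.
\end{proof}

We now fix $\eps$. Note that $\U$ does not depend on the grading or the local system.

\begin{lemma}\label{l:units}
For transverse Lagrangians $L_0,L_1,L_2\in\U$ we have
\[
\mu^1(e_{01})\in\F^2\quad\text{and}\quad\mu^2(e_{12},e_{01})-e_{02}\in\F^2 .
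\]
\end{lemma}
\begin{proof}
By \eqref{eq:action} an output that is not short lies in $\F^2$. The coefficients $\M(q)$ are closed. So it remains to count the polygons of Lemma~\ref{l:lift} whose inputs have degree zero. Lift such a disc $\Pi$ to the universal cover of $V$.

The coordinate $t$ is strictly monotone on each side that lies on a graph, and it reverses direction at each input on $\pd\Pi$. This is clear at a chord. At a convex corner where $t$ does not reverse, the slope of the boundary increases, and an input with this property is a maximum. Hence $\pd\Pi$ consists of two paths that are monotone in $t$ and at most two vertical segments. The function $t$ has no critical points on $\Pi$, and its level sets contain no circles because they are immersed in vertical lines. Each intermediate level set is therefore a single segment. So $\Pi$ is embedded, as the region between the two paths.

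For $\mu^1$ this shows that the polygons are the regions between $L_0$ and $L_1$ from an interior maximum $p$ of $g_{01}$ to an adjacent minimum. There are two for each $p$. Each contributes $\pm\M(p)$ by \eqref{eq:flat}. Their sides on $L_1$ reach $p$ from opposite directions, so the signs $\eps_0$ are opposite and the contributions cancel.

For $\mu^2$ the output lies over a minimum $t_0$ of $g_{02}=g_{01}+g_{12}$. Let $t_1$ and $t_2$ be the minima reached from $t_0$ by descending $g_{01}$ and $g_{12}$. By the above, the only possible polygon has inputs over $t_1,t_2$. It is the union of the region between $L_0,L_1$ from $t_0$ to $t_1$ and the region between $L_1,L_2$ from $t_0$ to $t_2$.

This union is indeed a polygon. If $t_0$ is interior, then $g_{01}'(t_0)=-g_{12}'(t_0)\ne0$, so the two descents go in opposite directions, and the corner over $t_0$ is convex since $g_{02}''(t_0)>0$. If $t_0\in\pd I$, then $t_0$ is a minimum of one or both of $g_{01},g_{12}$, and we get type (ii) or (iii) respectively. All degrees are zero, so the sign is $+1$. By \eqref{eq:flat} the contribution is the term of $e_{02}$ over $t_0$.
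\end{proof}

For very close graphs we need the following version of \cite[Lemma 6.15]{M}.

\begin{lemma}\label{l:close}
Let $L\in\U$ be a Lagrangian and $T$ a pre-brane transverse to it. Let $L'\in\U$ be transverse to $L$ and sufficiently $C^\infty$-close to it. Then the maps
\[
\begin{gathered}
\mu^2(e_{LL'},-)\colon\W(T,L)\to\W(T,L'),\qquad
\mu^2(-,e_{L'L})\colon\W(L,T)\to\W(L',T),\\
\mu^2(-,e_{L'L})\colon\A_L\to\F^2\W(L',L)
\end{gathered}
\]
are isomorphisms, and so are the maps with $L$ and $L'$ interchanged. Each sends the summand of a generator $z$ onto that of a generator $z'$, and $A(z')-A(z)\to0$ uniformly in $z$ as $L'\to L$.
\end{lemma}
\begin{proof}
Let $z'$ be obtained by moving the relevant end of $z$ from $L$ to $L'$. In each case this is a bijection of generators with the stated effect on actions.

The band between $L$ and $L'$ is divided by their short intersection points into strips. The difference of the two defining functions is monotone along each strip, so exactly one end of the strip is a term $q$ of $e$. As $L'$ is close to $L$, all other branches cross the strips in disjoint transverse segments. In this situation a disc with convex corners and input $q$ is contained in the strip of $q$ \cite[Lemma 6.12]{M}.

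The moving end of $z$ lies on exactly one strip. So there is exactly one polygon whose inputs are $z$ and a term of $e$, namely the part of this strip between $z$ and $q$, and its output is $z'$. If $z$ is a chord, this polygon has type (iii) when $q$ lies at the moving end and type (ii) otherwise. Its contribution composes the coefficient of $z$ with transition functors, transition maps, $\M(q)$, and the weight of a disc missing $Q$. All of these are invertible.
\end{proof}

\subsection{Transport of bounding cochains}\label{s:transport}

\begin{prop}\label{p:transport}
Let $L,L'\in\U$ be transverse Lagrangians and $\delta$ a bounding cochain on $L$.
\begin{enumerate}
\item There are a bounding cochain $\delta'$ on $L'$ and a closed degree zero morphism $f\colon(L,\delta)\to(L',\delta')$ with $f-e_{LL'}\in\F^2$.
\item Any such $f$ is a homotopy equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
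\emph{Step 1.} Fix $k\ge2$ and write $\gr^k=\F^k/\F^{k+1}$. Put $L_2=L$ and $L_3=L'$. Choose $L_1$ close to $L_3$ and $L_0$ close to $L_2$, with all four transverse, and work in the curved algebra \eqref{eq:curved}. Consider the maps
\[
\gr^k\A_{L_3}\xrightarrow{E_{23}}\gr^k\W(L_2,L_3)\xrightarrow{E_{12}}\gr^k\W(L_1,L_3)\xrightarrow{E_{01}}\gr^k\W(L_0,L_3),
\]
where $E_{ij}=\mu^2(-,e_{ij})$. The elements $\mu^0$, $\mu^1(e_{ij})$, and $\mu^2(e_{jl},e_{ij})-e_{il}$ lie in $\F^2$. By (R), the terms of the $A_\infty$-relations that contain them vanish on $\gr^k$. So $\mu^1$ is a differential on $\gr^k$, the $E_{ij}$ commute with it, and $\mu^3(-,e_{jl},e_{ij})$ is a homotopy between $E_{ij}E_{jl}$ and $E_{il}$.

The maps $E_{13}$ and $E_{02}$ are isomorphisms by Lemma~\ref{l:close}. The 2-out-of-6 property of isomorphisms, applied in cohomology, shows that $E=E_{23}$ is a quasi-isomorphism.

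\emph{Step 2.} We prove (1). For $b\in\A^1_{L'}$ and $f\in e_{LL'}+\F^2\W^0(L,L')$ put
\[
\kappa=\sum\mu(b,\dots,b),\qquad\nu=\sum\mu(b,\dots,b,f,\delta,\dots,\delta).
\]
We need $\kappa=\nu=0$. For $b=0$ and $f=e_{LL'}$ both lie in $\F^2$. Suppose both lie in $\F^k$. The first two $A_\infty$-relations for \eqref{eq:curved} deformed by $\delta+b$, together with (R) and the equation for $\delta$, give
\[
\mu^1\kappa=0,\qquad\mu^1\nu=E\kappa\qquad\text{in }\gr^k .
\]
Since $E$ is injective on cohomology, $\kappa+\mu^1\beta_0=0$ for some $\beta_0$. Then $\nu+E\beta_0$ is closed. Since $E$ is surjective on cohomology, $\nu+E\beta_0+E\beta_1+\mu^1\xi=0$ for some $\xi$ and some closed $\beta_1$.

Lift $\beta=\beta_0+\beta_1$ to $\F^k\A_{L'}^1$ and $\xi$ to $\F^k\W^0(L,L')$, and replace $(b,f)$ by $(b+\beta,f+\xi)$. By (R), modulo $\F^{k+1}$ this adds $\mu^1\beta$ to $\kappa$ and $E\beta+\mu^1\xi$ to $\nu$. So the new $\kappa,\nu$ lie in $\F^{k+1}$. They vanish after finitely many steps, and we set $\delta'=b$.

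\emph{Step 3.} We prove (2) using (W2). Rename the morphism $f_{01}\colon\LL_0\to\LL_1$ and fix a test brane $\TT=(T,\delta_T)$. Choose $0<c<a$ below the actions of all generators of $\A_T$. Choose $L_2$ close to $L_0$ and $L_3$ close to $L_1$, with all five curves transverse. We require that Lemma~\ref{l:close} applies to both pairs with changes of action less than $c/3$, and that the short generators of both pairs have $|A|<c/3$. Applying (1) twice gives
\[
\LL_0\xrightarrow{f_{01}}\LL_1\xrightarrow{f_{12}}\LL_2\xrightarrow{f_{23}}\LL_3 .
\]
By Lemma~\ref{l:units} and (R), the morphism $f_{02}=\bmu^2(f_{12},f_{01})$ lies in $e_{02}+\F^2$. Write the map $\bmu^2(f_{02},-)\colon\W(\TT,\LL_0)\to\W(\TT,\LL_2)$ as $\tau+\tau'$, where $\tau=\mu^2(e_{02},-)$ is an isomorphism.

Every term of $\tau'$ involves $f_{02}-e_{02}$ or a bounding cochain, so it raises action by at least $2c/3$. Hence $\tau^{-1}\tau'$ raises action by at least $c/3$. Actions are bounded above, so $\tau^{-1}\tau'$ is locally nilpotent and $\tau+\tau'$ is invertible. The same holds for $\bmu^2(f_{23},f_{12})$.

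By the 2-out-of-6 property in the homotopy category of complexes, composition with $f_{01}$ is a homotopy equivalence $\W(\TT,\LL_0)\to\W(\TT,\LL_1)$. The same argument with the second map of Lemma~\ref{l:close} applies to $\W(-,\TT)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Legendrian}]
Subdivide the isotopy so that each piece lies in an open set of Legendrians which are reparametrisations of elements of one set $\U$. Move the intermediate subdivision points slightly, so that they become Lagrangians. Reparametrisation does not change the homotopy class of a brane, see the proof of \cite[Proposition 6.17]{M}. Apply Proposition~\ref{p:transport} to each piece in turn, passing through a third generic graph if the two ends are not transverse. By \eqref{eq:flat} the objects $\M(v)$ are identified by transport along any path in $V$, and the same holds for gradings. This gives the last assertion.
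\end{proof}

\section{Resolutions by dual arcs}\label{s:spines}
In \S\ref{s:moving} we construct exact spines and move branes close to them. In \S\ref{s:filtration} we filter morphism spaces by height and prove Theorem~\ref{t:resolution}(1) when every boundary circle has a stop. In \S\ref{s:proofs} we remove this assumption and deduce Theorems~\ref{t:resolution} and~\ref{t:equivalence}.

\subsection{Moving branes to a spine}\label{s:moving}
For a spine $G$, let $G_0$ be $G$ with a short end segment of each leg removed. Then $S\setminus G_0$ is a disjoint union of half-open annuli $S_C$, one for each boundary circle $C$.

\begin{lemma}\label{l:exact spine}
Every spine $G$ is isotopic relative to $Q$ to an exact spine.
\end{lemma}
\begin{proof}
Choose an area form for which every $S_C$ has area $1$. Since $H^1(S;\RR)\cong H^1(G;\RR)$, it has a primitive $\lambda'$ that is exact on $G$. By the Stokes theorem $\int_C\lambda'=1$. For $\Psi$ as in Lemma~\ref{l:gauge}(2), the spine $\Psi^{-1}(G)$ is exact.
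\end{proof}

The next lemma is a variant of \cite[Lemma 3.18]{M} with control on the support.

\begin{lemma}\label{l:wrap}
Let $G$ be a spine. Every Lagrangian is Legendrian isotopic to a Lagrangian without chords of positive action, by an isotopy that moves only end segments and keeps them disjoint from $G$.
\end{lemma}
\begin{proof}
We treat each component $J$ of $\pd S\setminus\Lambda$ separately. Let $\vartheta$ be a coordinate on $J$ with $d\vartheta=\lambda|_J$, with values in an interval or in $\RR/\ZZ$. For each end $t$ on $J$ choose a real lift $\vartheta_t$ of its coordinate and put $\zeta_t=P(t)+\vartheta_t$. A chord from $t$ to $t'$ has
\[
\text{length }\ \vartheta_{t'}+m-\vartheta_t>0\qquad\text{and action }\ \zeta_t-\zeta_{t'}-m,
\]
where $m\in\ZZ$ if $J$ is a circle and $m=0$ otherwise. So $\zeta_t-\zeta_{t'}-m\ne0$ unless $t=t'$ and $m=0$.

If $J$ is a circle, put $\vartheta'_t=\zeta_t$. Otherwise choose $\vartheta'_t\in J$ ordered in the same way as the $\zeta_t$. Take a collar $J\times[0,\rho)$ that misses $G$ and meets the curve only in the segments $\vartheta=\vartheta_t$. Replace these segments by
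\[
\vartheta=\vartheta_t+s\,\chi(r/\rho)\,(\vartheta'_t-\vartheta_t),\qquad s\in[0,1],
\]
where $r$ is the collar coordinate and $\chi$ is a monotone cut-off equal to $1$ near $0$ and to $0$ near $1$. Keep the potential fixed outside the collar.

Along the new segments $\lambda=(1+O(r))\,d\vartheta+O(1)\,dr$, so $P+\vartheta=\zeta_t+O(\rho)$. Thus at all times the chords and the new double points have actions $\zeta_t-\zeta_{t'}-m+O(\rho)$ with $(t',m)\ne(t,0)$. For small $\rho$ these are non-zero. At $s=1$ positive length forces negative action, by the choice of the $\vartheta'_t$. A small perturbation in the collar makes the final curve generic.
\end{proof}

\emph{Until the end of \S\ref{s:filtration} we assume that every boundary circle contains a stop.} Fix an exact spine $G$ and a closed regular neighbourhood $N$ of it, meeting $\pd S$ in a small interval around each stop. Let $J_\sigma$ be the open half of this interval that precedes the stop $\sigma$ in the orientation of $\pd S$.

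\begin{defn}
A brane is \emph{squeezed} if its curve lies in the interior of $N$ relative to $S$ and its ends lie in $\bigcup_\sigma J_\sigma$.
\end{defn}

This is an open condition. A chord that starts in $J_\sigma$ cannot pass $\sigma$, so it stays in $J_\sigma$.

\begin{lemma}\label{l:squeeze}
Every brane is homotopy equivalent to a squeezed one.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:wrap} and Theorem~\ref{t:Legendrian} we may assume that all chords of its Lagrangian $(I,\gamma,P)$ have negative action.

Choose a smooth regular neighbourhood $S'$ of $G_0$ that lies in the interior of $N$, misses $\pd S$, and whose boundary crosses each removed end segment once. Arrange that all $S'\cap S_C$ have the same small area $c>0$. Pushing $S$ inwards along a collar gives a diffeomorphism $\phi\colon S\to S'$ that fixes $G_0$ and slides each stop along its leg. As $G$ is exact, the Stokes theorem gives $\int_{\phi(C)}\lambda=c$ for all $C$. Apply Lemma~\ref{l:gauge}(2) to $c^{-1}\phi^*\lambda$ and replace $\phi$ by $\phi\Psi$. Then $\phi^*\lambda=c\lambda+du$ for some function $u$. The curve $\phi\gamma$ has potential $cP-u\gamma$, and all its actions, with chords taken along $\pd S'$, are those of $\gamma$ multiplied by $c$.

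The legs cut $S\setminus S'$ into rectangles, one for each component of $\pd S\setminus\Lambda$. In each rectangle extend the ends of $\phi\gamma$ by disjoint embedded paths in $N$, running along $\pd S'$ and then along a leg, to the interval $J_\sigma$ of that rectangle. Extend the potential as well. The new curve is isotopic to $\gamma$ through generic curves, and the actions of its double points have kept their signs. By the Stokes theorem, the action of a chord of the new curve equals the action of the corresponding chord along $\pd S'$ minus the area between the two. So it is still negative, and (W1) applies.
\end{proof}

\subsection{The height filtration}\label{s:filtration}
Let $\LL$ be a brane on $L=(I,\gamma,P)$, transverse to $G$, with crossings $x_1,\dots,x_n$ of heights $h_1\ge\dots\ge h_n$. Take $N$ so thin that $\gamma^{-1}(N)$ consists of segments $I_1,\dots,I_n$, embedded disjointly, with $\gamma(I_i)$ running across $N$ through $x_i$. Choose $\DD_i=\DD_{x_i}$ so that it meets $N$ exactly in $\gamma(I_i)$ and has the orientation, grading, and local system of $\LL$ there.

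If $\KK$ is squeezed and transverse to $\LL$, then there are no chords from $\KK$ to $\LL$ or to $\DD_i$. Hence $\W(\KK,\LL)=\bigoplus_i\W(\KK,\DD_i)$ as graded modules. Put
\[
H_i(\KK)=\bigoplus_{j\ge i}\W(\KK,\DD_j)\subset\W(\KK,\LL).
\]

\begin{lemma}\label{l:filtration}
Let $\KK_0,\dots,\KK_m$, $m\ge0$, be squeezed branes with $\KK_0,\dots,\KK_m,\LL$ transverse. Let $w_l\in\W(\KK_{l-1},\KK_l)$ and $v\in\W(\KK_m,\DD_i)$. Then $\bmu^{m+1}(v,w_m,\dots,w_1)$ computed with target $\LL$ and the same expression computed with target $\DD_i$ differ by an element of $H_{i+1}(\KK_0)$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We replace $\lambda$ by a form that vanishes on $N$. Let $X$ be the graph $G\cup\gamma(I)\cup\pd S$. Every component $R$ of $S\setminus X$ meets $S\setminus N$. So there is a $2$-form $\omega\ge0$ whose zero set is exactly $N$ and which satisfies $\int_R\omega=\int_Rd\lambda$ for all $R$. Since $H^1(S;\RR)\cong H^1(N;\RR)$, it has a primitive $\alpha$ that vanishes on $N$.

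The group $H_1(X)$ is generated by $H_1(G)$ and the cycles $\pd R$. The form $\lambda-\alpha$ has zero periods on the former because $G$ is exact, and on the latter by the choice of $\omega$. So it has a primitive $\tilde g$ on $X$, which we take to extend the function $g$ on $G$.

Put $P^\alpha=P+\tilde g\gamma$. Then $dP^\alpha=-\gamma^*\alpha$, and $P^\alpha=h_i$ on $I_i$. Moreover, for every self-generator $z$ of $L$,
\[
P^\alpha(z_+)-\int_z\alpha-P^\alpha(z_-)=A(z).
\]

\emph{Step 2.} Consider a polygon contributing to the operation with target $\LL$. Its output is an intersection point, say on $\gamma(I_j)$, so it is an immersed disc $u\colon\Pi\to S$ of type (i). The part of its boundary from the output to the input $v$ runs along squeezed curves and chords between them, so it lies in $N$. The remaining part runs along $L$ from $I_i$ to $I_j$, through generators $z_1,\dots,z_r$ of $\A_L$ at which the bounding cochain is inserted. Integrating $\alpha$ gives
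\[
0\le\int_\Pi u^*\omega=h_i-h_j-A(z_1)-\dots-A(z_r).
\]
If $j\le i$, then $h_i-h_j\le0$. As all $A(z_l)$ are positive, this forces $r=0$ and $u(\Pi)\subset N$. The side on $L$ then stays in $\gamma^{-1}(N)$, so $j=i$.

Thus modulo $H_{i+1}(\KK_0)$ only the polygons contained in $N$, with a single side on $\gamma(I_i)$, contribute. The same argument with $\DD_i$ in place of $\LL$ shows that these are all the polygons with target $\DD_i$. They contribute equally to the two operations, because the two branes agree on $I_i$. For $m=0$ the term given by the differential of $\C$ is also the same.
\end{proof}

\begin{prop}\label{p:resolution}
If every boundary circle contains a stop, then $\LL$ is an iterated extension of $\DD_1,\dots,\DD_n$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:squeeze} and (W1) there are squeezed branes $\DD'_i$, with $\DD'_1,\dots,\DD'_n,\LL$ transverse, and homotopy equivalences $q_i\in\W^0(\DD'_i,\DD_i)$. By descending induction on $i$ we construct twisted complexes $Y_i=(\DD'_i\oplus\dots\oplus\DD'_n,\beta)$ and closed degree zero morphisms
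\[
f^i=(f_i,\dots,f_n)\colon Y_i\to\LL\quad\text{with}\quad f_j\in q_j+H_{j+1}(\DD'_j).
\]
We start with $Y_{n+1}=0$. Operations involving twisted complexes are those of $\Tw\W$.

Suppose that $Y_i$ and $f^i$ are given. Let $\KK$ be squeezed, with $\KK,\DD'_i,\dots,\DD'_n,\LL$ transverse. For $w\in\W(\KK,\DD'_j)$ the element $\bmu^2(f^i,w)$ is the sum of $\bmu^2(f_j,w)$ and of terms $\bmu(f_l,\beta,\dots,\beta,w)$ with $l>j$. By Lemma~\ref{l:filtration} we therefore get a map of complexes (up to the usual sign)
\begin{equation}\label{eq:comparison}
\bmu^2(f^i,-)\colon\Tw\W(\KK,Y_i)\to H_i(\KK)
\end{equation}
that sends $\Tw\W(\KK,Y_j)$ to $H_j(\KK)$ for all $j\ge i$. On the subquotients it induces the maps $\bmu^2(q_j,-)\colon\W(\KK,\DD'_j)\to\W(\KK,\DD_j)$. These are quasi-isomorphisms, hence so is \eqref{eq:comparison}.

For the inductive step take $\KK=\DD'_{i-1}$, and regard $q_{i-1}$ as an element of $\W(\KK,\LL)$. By Lemma~\ref{l:filtration} its differential is a cocycle in $H_i(\KK)$. So there are a closed $\beta'\in\Tw\W^1(\KK,Y_i)$ and a degree zero $\xi\in H_i(\KK)$ with
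\[
\bmu^1(q_{i-1}+\xi)+\bmu^2(f^i,\beta')=0 .
\]
As $\beta'$ is closed, $Y_{i-1}=(\DD'_{i-1}\oplus\dots\oplus\DD'_n,\beta'+\beta)$ is a twisted complex. The displayed equation says that $f^{i-1}=(q_{i-1}+\xi,f^i)$ is closed. This completes the induction.

It remains to show that $f=f^1\colon Y_1\to\LL$ is invertible. Choose further squeezed branes $\KK_0\simeq\LL$ and $\KK_i\simeq\DD'_i$ in general position, and take a model on $\LL$, the $\DD'_i$, and the $\KK_i$. As $H_1(\KK)=\W(\KK,\LL)$, the quasi-isomorphism \eqref{eq:comparison} shows that $\hom(\KK_i,\Cone f)$ is acyclic for $i=0,\dots,n$. By (W3) the same holds with $\LL$ or $\DD'_i$ in place of $\KK_i$. Since $\Cone f$ is built from these objects, its endomorphism complex is acyclic. So its unit is exact, and $f$ is an isomorphism in $H^0\Tw$ of the model.
\end{proof}

\subsection{Proofs of the main theorems}\label{s:proofs}
We return to an arbitrary weighted Liouville surface.

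\begin{proof}[Proof of Theorem~\ref{t:resolution}]
We prove (1). By Lemma~\ref{l:wrap} and Theorem~\ref{t:Legendrian} we may assume that $L$ has no chords of positive action. This changes neither the crossings and their heights nor, by Lemma~\ref{l:arcs}(1), the dual arc branes.

On each boundary circle without stops choose a point that is not an end of $L$, and join it to $G$ by a new leg transverse to $L$. We get a marking $Q^+\supset Q$ and a spine $G^+\supset G$ for it, which is still exact. By Lemma~\ref{l:gauge}(1), some $\lambda+du$ is a Liouville structure on $(S,Q^+)$. Subtracting $u$ from all potentials and adding it to $g$ preserves actions and heights. Denote the resulting surface, with the restriction of $\C$, by $\cS^+$.

The obstruction algebra of $L$ contains no chords, so it is the same in $\cS^+$ as in $\cS$, and $\LL$ is a brane in both. By Proposition~\ref{p:resolution}, in $\cS^+$ it is an iterated extension of the arc branes dual to its crossings with $G^+$. We may list these in an order extending that of $x_1,\dots,x_n$.

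Perturb $\LL$ and these arc branes so that they are transverse branes in both $\cS^+$ and $\cS$. Form models on them in $\cS^+$ and in $\cS$, using the same perturbations. The morphism spaces of the first model consist of those summands of the second whose generators avoid the new stops. In any polygon, the part lying on $\pd S$ is covered by the input chords, and so is the output if it is a chord. So if the inputs avoid the new stops, then the polygon and its output avoid them too. The inclusion of the first model into the second is therefore a strict unital functor. By Lemma~\ref{l:extension}, $\LL$ is an iterated extension of the same arc branes in $\cS$.

An arc dual to a point of a new leg cuts off a disc whose only point of $Q^+$ is the new stop. Its brane is zero in $\cS$ by Lemma~\ref{l:arcs}(2), and we delete it from the list. The remaining branes are $\DD_{x_1},\dots,\DD_{x_n}$.

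We prove (2). Perturb the given brane $\LL$ and the $n$ arc branes to be transverse. By Lemma~\ref{l:extension} and (W3), there are a twisted complex $Y$ over $\W$ on these arc branes and a closed morphism $f\colon Y\to\LL$ that is invertible in a model. Adding a transverse test brane to the model shows that composition with $f$, on either side, is a homotopy equivalence of complexes. By (W5) and (W2), $\mathcal T(f)\colon\mathcal T(Y)\to\LL$ is a homotopy equivalence. The curve of $\mathcal T(Y)$ is the union of the $n$ arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equivalence}]
Let $\bGamma$ be a full arc brane system, and choose an exact spine by Lemma~\ref{l:exact spine}. By (W1) every brane is homotopy equivalent to one transverse to this spine. By Theorem~\ref{t:resolution}(1) it is an iterated extension of arc branes, and by (W4) these lie in the subcategory generated by $\bGamma$. So the full embedding $\Wt=\Tw\V_\bGamma\to\Tw\Wgsu$ is surjective on homotopy classes of objects, i.e.\ it is a homotopy equivalence. So is the embedding $\Wgsu\to\Tw\Wgsu$, because $\Wgsu$ is triangulated.
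\end{proof}

We end with the two examples announced in the introduction. In both, $\mathrm k$ is a field and $\C$ is the constant system with fibre $\mathrm k$.

\begin{example}\label{ex:spine}
Let $S$ be an annulus with $Q=\varnothing$ and the radial line field. An embedded core circle that bisects the area is exact and supports a brane. This brane is not zero, since it meets a suitable arc in a single point. A disjoint parallel circle is a non-exact spine, and Theorem~\ref{t:resolution}(1) fails for it.
\end{example}

\begin{example}\label{ex:chord}
Let $S$ be a disc and let $Q$ consist of three stops. Take two disjoint arcs that cut off two different stops. There is a single chord $y$ between them. Grade the arcs so that $|y|=1$, and choose potentials with $A(y)>0$. Their union with $\delta=y$ is the non-split extension of one arc by the other, which is indecomposable in the derived category of the $A_2$ quiver. Now add a constant to one potential until $A(y)<0$. The lifts stay embedded throughout. But the obstruction algebra becomes zero, so every brane on the final Lagrangian is a direct sum of two non-zero objects. Hence Theorem~\ref{t:Legendrian} fails if the action of a chord is allowed to pass through zero.
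\end{example}

\end{document}
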